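\documentclass[reqno]{amsart}
\usepackage{amssymb}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title{The Extreme Case of Mayer's Virial Expansion for Repulsive Gases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The weighted sum over two-connected graphs on $n$ vertices equals $-(n-2)!$ for the one-particle hard core gas and $-n(n-2)!$ for the Tonks gas. We show that for every translation invariant repulsive gas its modulus is at most $2(n-2)!(\lambda C)^{n-1}$, where $C$ is the $L^1$ norm of the Mayer function and $\lambda=2/|W(-2/e)|\approx1.59896$. The virial expansion therefore has radius of convergence at least $1/(\lambda C)\approx0.6254/C$. A gas on two sites attains this radius, so $\lambda$ is optimal.
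\end{abstract}

\maketitle

\section{Introduction}
This paper concerns the sums
\be D_n=\sum_{G\in\mathcal B[n]}w(G), \ee
where $\mathcal B[n]$ is the set of two-connected graphs on $\{1,\dots,n\}$ and $w$ is the Mayer weight of a repulsive gas. Up to normalisation, they are the virial coefficients. The sign of $w(G)$ is $(-1)^{e(G)}$, where $e(G)$ counts edges, and the terms cancel almost completely.

Tate \cite{T} explained the cancellation in two models, answering a question of Labelle, Leroux and Ducharme \cite{LLD}. Building on work of Bernardi \cite{B}, he gave involutions proving that
\be D_n=-(n-2)! \qquad\text{and}\qquad D_n=-n(n-2)! \label{eq:tate}\ee
for the one-particle hard core gas and the Tonks gas respectively. His outlook asks for estimates in general models, and recalls that for connected graphs the extreme cases are known \cite{G62}. Here we extend \eqref{eq:tate} to an inequality for all repulsive gases and find a gas with the largest exponential growth rate.

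Earlier estimates are usually stated as lower bounds on the radius of convergence $\mathcal R$ of the virial expansion. Lebowitz and Penrose \cite{LP} obtained $C\mathcal R\ge0.1447$. Groeneveld \cite{G67} obtained $0.2319$ (see also \cite{RT,J}) and announced $0.2784$ without proof. Nguyen and Fern\'andez \cite{NF} gave improvements that depend on the shape of the potential, and inhomogeneous gases are treated in \cite{JKT,J}. We prove that the best universal constant is $0.6254\ldots$.

The extreme gas is of complete bipartite type. This parallels Royle's conjecture, recorded in \cite{S}, that complete bipartite graphs have the largest chromatic roots for a given maximum degree. The constant $1.599$ is familiar from that problem.

The proof uses a form of the density recursion of Michelen and Perkins \cite{MP}. We control it at complex activity through invariant convex sets, as is done for independence polynomials in \cite{BBP,BCSV}. Translation invariance then gives a formula for the reciprocal of the density, in the spirit of Groeneveld's elimination of the activity \cite{G67,J}. We add two ingredients: a comparison lemma which is exact for the extreme gas, and two inequalities which use the symmetry of the potential.

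Sections \ref{sec:models} and \ref{sec:results} give the models and the results. Sections \ref{sec:dens} and \ref{sec:symm} prepare the construction of a contour in Section \ref{sec:contour}. That construction needs the values of elementary functions at finitely many stated points. The intervals between these points are covered by convexity or monotonicity.

\section{The Models from Statistical Mechanics}\label{sec:models}
Particles move in $\mathbb X=\mathbb R^d\times\mathbb Z^{d'}\times\mathbb X_0$, with a Haar measure, where $d,d'\ge0$ and $\mathbb X_0$ is a compact metrisable abelian group. A \emph{repulsive gas} is given by an even measurable pair potential $\varphi:\mathbb X\to[0,\infty]$. We put $F=1-e^{-\beta\varphi}$ and assume that $C=\int F$ is finite and positive. With $q_1=0$, the graph weight is
\[ w(G)=(-1)^{e(G)}\int\prod_{\{i,j\}\in E(G)}F(q_i-q_j)\,dq_2\cdots dq_n .\]
Mayer's second theorem \cite{MM,LLD} relates the pressure, the activity $z$ and the density $\rho$ by the formal identities
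\be \beta P=\rho-\sum_{n\ge2}\frac{(n-1)D_n}{n!}\rho^n,\qquad
z=\rho\exp\Big(-\sum_{n\ge2}\frac{D_n\rho^{n-1}}{(n-1)!}\Big).\label{eq:mayer}\ee
These two sums have the same radius of convergence $\mathcal R$.

In the one-particle hard core gas, $\mathbb X$ is a point and $F=1$. In the Tonks gas, $\mathbb X=\mathbb R$ and $F$ is the indicator of $(-1,1)$.

The \emph{two-site gas} has $\mathbb X=\mathbb Z/2\mathbb Z$ with counting measure, $\varphi(0)=0$ and $\varphi(1)=\infty$. Either site may hold any number of particles, provided that the other is empty. Here $C=1$, the partition function is $2e^z-1$, and $\rho=z/(2-e^{-z})$.

\section{Results}\label{sec:results}
Let $x_c=\xi_c+i\eta_c\approx0.469353+1.132672\,i$ be the solution of $e^x(1-x)=2$ with $0<\im x<\pi$. In terms of the principal branch of the Lambert function, put
\[ \lambda=e^{\xi_c}=2/|W(-2/e)|\approx1.59896 .\]

\begin{theorem}[Cancellation for all repulsive gases]\label{thm:main}
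For every repulsive gas and every $n\ge2$,
\[ \Big|\sum_{G\in\mathcal B[n]}w(G)\Big|\le2\,(n-2)!\,(\lambda C)^{n-1}.\]
In particular, $\mathcal R\ge1/(\lambda C)$.
\end{theorem}

\begin{theorem}[The extreme case]\label{thm:sharp}
The two-site gas has $\mathcal R=1/(\lambda C)$. Hence $\lambda$ cannot be decreased in Theorem \ref{thm:main}, whatever constant replaces the factor $2$.
\end{theorem}

It is convenient to use the variables $x=-z$ and $u=-\rho$. Both theorems follow from one statement.

\begin{proposition}[The contour]\label{prop}
Let $\mathbb X$ be compact and $C=1$. There is a piecewise smooth closed curve $\Gamma$, meeting each ray from $0$ once, such that:
\begin{itemize}
\item[i)] $u(x)/x$ is analytic and non-zero on and inside $\Gamma$;
\item[ii)] $|u|\ge1/\lambda$ on $\Gamma$;
\item[iii)] $\oint_\Gamma|dx/x|\le4\pi$, and near $x_c$ the curve is a vertical segment through $x_c$.
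\end{itemize}
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Fix $n$. By dominated convergence we may assume that $F$ has compact support. Taking the quotient of $\mathbb X$ by a sufficiently coarse lattice then changes neither $C$ nor $D_n$. So we may take $\mathbb X$ compact and, after scaling the measure, $C=1$. By \eqref{eq:mayer}, the coefficient of $\rho^{n-1}$ in $\rho\,d\log z/d\rho$ is $-D_n/(n-2)!$. Changing variables in Cauchy's formula and using i), we get
\[ \frac{|D_n|}{(n-2)!}=\frac1{2\pi}\Big|\oint_\Gamma u^{1-n}\frac{dx}x\Big|\le2\lambda^{n-1}.\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
Here $u=x/(2-e^x)$, so $u'(x_c)=0$, $|u(x_c)|=1/\lambda$ and $(\log u)''(x_c)=-1/x_c$. Let $\Omega$ be the set of points inside $\Gamma$ with $|u|<1/\lambda$. It contains $x_c-s$ for small $s>0$. By Rouch\'e's theorem, $u$ maps $\Omega$ bijectively onto the disc $|u|<1/\lambda$. If $\mathcal R>1/\lambda$, then by \eqref{eq:mayer} the inverse $x(u)$ is analytic at $u(x_c)$, and $x(u(x))=x$ near $x_c$. This contradicts $u'(x_c)=0$.
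\end{proof}

\section{Conditional Densities}\label{sec:dens}
From now on $\mathbb X$ is compact and $C=1$. Write $F_q=F(\cdot-q)$, $\bar F_q=1-F_q$ and $\bar F=\bar F_0$. For measurable $a:\mathbb X\to[0,1]$, define
\[ \Xi(a)=\sum_{n\ge0}\frac{(-x)^n}{n!}\int\prod_ia(q_i)\prod_{i<j}\bar F(q_i-q_j)\,d\mathbf q,\qquad u_a(q)=x\,\frac{\Xi(a\bar F_q)}{\Xi(a)} .\]
Each $\Xi(a)$ is entire in $x$, and $u_1(q)=u$ for every $q$. Put $m_a(q)=\int F_qa\le1$ and
\[ U_a(q;t)=\int_0^t\!\!\int F_q(q')a(q')\,u_{a(1-sF_q)}(q')\,dq'ds,\qquad U_a(q)=U_a(q;1).\]
The functional derivative of $\Xi(a)$ at $q'$ is $-x\,\Xi(a\bar F_{q'})$. So, wherever no $\Xi(a)$ vanishes, we have $e^{U_a(q;t)}=\Xi(a(1-tF_q))/\Xi(a)$ and
\begin{align}
u_a(q)&=xe^{U_a(q)},\label{eq:rec}\\
\partial_te^{U_a(q;t)}&=\int F_q(q')a(q')u_a(q')\exp U_{a\bar F_{q'}}(q;t)\,dq'.\label{eq:der}
\end{align}
Integrate \eqref{eq:der} with $a=1$ over $t\in[0,1]$ and divide by $u$. This gives
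\be Z:=-\frac1u=A-\frac1x,\qquad A=\int F(q)\int_0^1\exp U_{\bar F_q}(0;t)\,dt\,dq.\label{eq:first}\ee
Our task is to show that $|Z|\le\lambda$ on $\Gamma$. A second use of \eqref{eq:der} gives
\be A-1=\iint F(q)F(q')\bar F_q(q')\,u_{\bar F_q}(q')\int_0^1(1-t)\exp U_{\bar F_q\bar F_{q'}}(0;t)\,dt\,dq\,dq'.\label{eq:second}\ee
The weight $F(q)F(q')\bar F_q(q')$ has total mass $1-T$, where $T=(F*F*F)(0)$.

The \emph{iterates} are the entire functions obtained by iterating \eqref{eq:rec}, starting from $0$. The $n$th iterate agrees with $u_a(q)$ to order $x^n$. A \emph{trap} for $x$ is a compact convex set $K\ni0$ that contains the values of all iterates at $sx$, for $0\le s\le1$. By induction, a compact convex $K\ni0$ is a trap whenever $xe^K\subset K$.

\begin{lemma}[Traps]\label{lem:trap}
Let the closed curve $\Gamma$ meet each ray from $0$ once, and suppose that each $x\in\Gamma$ has a trap $K$ in the disc of radius $3$. Then no $\Xi(a)$ vanishes on or inside $\Gamma$. For $x\in\Gamma$, both $u_a(q)$ and $\partial_tU_a(q;t)$ lie in $K$.
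\end{lemma}
\begin{proof}
By Vitali's theorem the iterates converge inside $\Gamma$ to the meromorphic functions $u_a(q)$, which are thus bounded by $3$. Since $x\partial_x\log\Xi(a)=-\int a\,u_a$, the function $\log\Xi(a)$ is analytic and bounded there. Radial limits give the statements on $\Gamma$.
\end{proof}

We write $x=\xi+i\eta=|x|e^{i\alpha}$. A point of $K$ is written $\omega=p+iy$, and a value of $U$ is written $R+iY$. For $|\gamma|<\pi/2$, let
\[ h_\gamma(\omega)=p+y\tan\gamma .\]

\section{Two Consequences of Symmetry}\label{sec:symm}
Put $\tau=m_{\bar F}=1-F*F$. When we estimate \eqref{eq:second} and translate by $-q$, we meet the quantity
\[ \mathcal E=\int\bar F(q)(1-\tau(q))\exp h_\gamma(U_{\bar F}(q))\,dq .\]
Because $F$ is even, $\mathcal E$ can be bounded more efficiently than by maximising the exponent over a trap. The hypotheses below are required for all $a$ and $q$.

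\begin{lemma}[Three steps]\label{lem:three}
Suppose that $h_\gamma(u_a(q))\le Le^{-\kappa m_a(q)}$, where $0<L\le1$ and $0<L\kappa\le2$. Then $\mathcal E\le E:=\exp(L/(e\kappa))$.
\end{lemma}
\begin{proof}
The function $\chi(m)=Le^{-\kappa m}$ is decreasing and $2$-Lipschitz on $[0,1]$. Abbreviate $\tau=\tau(q)$ and $\tau'=\tau(q')$. For $a=\bar F(1-sF_q)$ we have $m_a(q')\ge\tau'-s(F*F)(q'-q)$. Hence
\[ h_\gamma(U_{\bar F}(q))\le T+\int F_q(q')\bar F(q')\chi(\tau')\,dq'.\]
Let $Q(q,q')=\bar F(q)F(q-q')\bar F(q')$ and $\Psi(\tau,\chi)=\int_0^\chi(1-\tau)e^{\tau s}ds$. Since $\int F_q\bar F=\tau$, Jensen's inequality gives
\[ e^{-T}\mathcal E\le1-T+\iint Q\,\Psi(\tau,\chi(\tau')).\]
For $s\le1$, the function $(1-\tau)e^{\tau s}$ decreases in $\tau$. Therefore
\[ \Psi(\tau,\chi(\tau'))+\Psi(\tau',\chi(\tau))\le\Psi(\tau,\chi(\tau))+\Psi(\tau',\chi(\tau')).\]
As $Q$ is symmetric, we may replace $\chi(\tau')$ by $\chi(\tau)$ in the upper bound. Thus $\mathcal E\le e^T\int\bar F(1-\tau)e^{\tau\chi(\tau)}$. Finally, $\tau\chi(\tau)\le L/(e\kappa)$ and $e^T(1-T)\le1$.
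\end{proof}

\begin{lemma}[Four steps]\label{lem:four}
Let $L,b_0\ge0$, and suppose that
\[ h_\gamma(u_a(q))\le L\exp h_{\gamma''}(U_a(q)),\qquad h_{\gamma''}(u_a(q))\le b_0(1-m_a(q))+b_1m_a(q).\]
Put $E_3=e^L$, $E_4=\exp(Le^{b_0})$, $E_5=\exp(Le^{b_1})$ and
\[ E=\max\{E_5,\ (2+3E_4)/5,\ (2+2E_3+3E_4)/7\}.\]
If $E\le3$, then $\mathcal E\le E$.
\end{lemma}
\begin{proof}
Let $0,q_0,q_1,\dots$ be a random walk with step density $F$, and let $s_1,s_2,\dots$ be independent and uniform on $[0,1]$. Put $a_0=a_1=\bar F$ and $a_{j+1}=a_j(1-s_jF_{q_j})$ for $j\ge1$. Kill the walk at time $j\ge1$ with probability $1-a_{j-1}(q_j)$. Let $P_j$ be the probability of death at time $j\le4$, and let $P_5$ be the remaining probability.

Given $a_j$ and $q_j$, the number $U_{a_j}(q_j)$ is the mean of $a_j(q_{j+1})u_{a_{j+1}}(q_{j+1})$. Jensen's inequality, applied at times $2$, $3$ and $4$, gives
\[ \mathcal E\le P_2+P_3E_3+P_4E_4+P_5E_5 .\]
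Let $t_j=F^{*j}(0)$. Since $F$ is even and convolution by $F$ contracts $L^2$, we have $t_5,t_6\le\|F*F\|_2^2=t_4$. Also $P_1=T$ and $P_1+P_2\ge t_4$. The union bound now yields
\[ P_3\le t_5+\tfrac12T\le P_2+\tfrac32P_1,\qquad P_4\le t_6+\tfrac12t_4+\tfrac12T\le\tfrac32P_2+2P_1 .\]
Put $e_j=(E_j-E)_+$. The definition of $E$ and $E_3\le E_4$ give $e_3+\frac32e_4\le E-1$. Since $E\le3$, also $\frac32e_3+2e_4\le E$. So
\[ \mathcal E-E\le-P_1E-P_2(E-1)+P_3e_3+P_4e_4\le0.\qedhere\]
\end{proof}

\section{The Contour - Proof of Proposition \ref{prop}}\label{sec:contour}
The curve is symmetric about the real axis, and we build its upper half in four parts. In each part we first give traps, all within the disc of radius $3$. Lemma \ref{lem:trap} then proves i) and justifies the estimates of $Z$. Throughout, $c=1-1/x$, so that $Z=c+(A-1)$.

\subsection{The Angles $0\le\alpha\le0.2$}
Only this part depends on the gas. The Taylor coefficients of the iterates are non-negative, and they increase with $a$ and with the number of iterations. So they are dominated by those of $u$. Let $r=e^{-0.95}$, and call the curve $x=e^{-1+\alpha/2+i\alpha}$ the \emph{spiral}.

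\begin{itemize}
\item[A)] If the series of $u$ has sum at most $1$ at $r$, then $\Gamma$ follows the circle $|x|=r$ up to $\alpha=0.1$, and then the spiral.
\item[B)] Otherwise $\Gamma$ follows the spiral from $\alpha=0$. As $u$ is meromorphic, its series has sum $1$ at some positive $x<r$. There \eqref{eq:first} and \eqref{eq:second} give $1/x\le2+(1-T)(e-2)$. Hence $1-T\ge0.815$.
\end{itemize}

\emph{Traps.} On the circle take $K=\{|\omega|\le1,\ p\ge0,\ 0\le y\le b\}$ with $b=0.76$. This is a trap, by domination and because $\sin0.86<0.76$.

On the spiral take $K=[0,1]$ if $\alpha=0$. Otherwise put $\sigma=\alpha/3$ and
\[ K=\{|\omega|\le1,\ 0\le y\le b,\ 0\le p\le y\cot(y+\sigma)\},\]
with $b=0.53$ for $\alpha\le0.1$ and $b=0.645$ for larger $\alpha$. This set is convex. Let $\omega\in K$, $\omega'=xe^\omega$, $s=y+\sigma$ and $t=\sigma/s$. From $s\cot s\le1-s^2/3$ we get
\[ \log|\omega'|\le\tfrac32\sigma-t-\tfrac13s(s-\sigma)\le0 .\]
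For the last inequality, separate the cases $s\le2/3$ and $s\ge2/3$.

Since $\arg\omega'=s+2\sigma$, the bound required on $\re\omega'$ follows from $\im\omega'\le s+\sigma$. As $\sin\theta\le\theta e^{-\theta^2/6}$, it is enough to show
\[ \Big(t-\log\frac{1+2t}{1+t}\Big)+\frac{s^2(3+2t+4t^2)}6\ge\frac32\sigma .\]
The first bracket is at least $t^2(3+4t)/(2(1+t)(1+2t))$, because $\log(1+v)\le v-v^2/(2+2v)$ for $v\ge0$. The inequality of the means reduces the claim to $9-9t+26t^2+64t^3\ge0$, which holds.

Lastly, $\im\omega'\le e^{-1+\alpha/2+y\cot(y+\sigma)}\sin(\alpha+y)$. This increases in $y\in[0,b]$, and at $y=b$ it increases in $\alpha$. At $(\alpha,y)=(0.1,0.53)$ and $(0.2,0.645)$ it is below $0.528$ and $0.643$ respectively. Thus $xe^K\subset K$.

\emph{The estimate.} If $0\le R(t)\le t$ and $0\le Y(t)\le bt$, the argument of $\int_0^1(1-t)e^{R+iY}dt$ lies in $[0,0.42b]$. To see this, rotate by $-0.42b$, take imaginary parts, and use
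\[ \int_{0.42}^1(1-t)(t-0.42)e^tdt<0.07<0.98\int_0^{0.42}(1-t)(0.42-t)dt .\]
So by \eqref{eq:second}, $B=A-1$ satisfies $|B|\le e-2<0.72$ and $0\le\arg B\le\alpha+1.42b$.

In case B with $\alpha\le0.1$ we also need a lower bound. The terms of \eqref{eq:second} are positive multiples of $xe^{R+iY}$, with $0\le Y\le1.06$ and $R\ge Y\cot0.63$. Log-concavity in $Y$ shows that $\re(xe^{R+iY})\ge\re x\ge1/e$. Hence $\re B\ge(1-T)/(2e)\ge0.149$.

Now $|c+B|$ is convex in $B$, and increases with $\arg B$ at fixed $|B|$. It therefore suffices to test the values of $B$ listed below. For fixed $B$, $|c+B|$ increases with $\alpha$ on the circle. On the spiral, with $\zeta=e^{i\alpha}(1+B)$,
\[ \partial_\alpha^2|c+B|^2=|x|^{-2}+2|x|^{-1}(\tfrac34\re\zeta-\im\zeta)>0,\]
since $\re\zeta>0$ and $\im\zeta\le0.92$. So only the ends of each arc matter.
\[\begin{array}{l|l|c}
\text{arc}&B&\text{bound on }|c+B|\\\hline
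\text{spiral, }0\le\alpha\le0.1&0.149(1+i\tan0.86),\ \ 0.72e^{0.86i}&1.580\\
\text{circle, }0\le\alpha\le0.1&0,\ \ 0.72e^{1.18i}&1.594\\
\text{spiral, }0.1\le\alpha\le0.2&0,\ \ 0.72e^{1.12i}&1.594
\end{array}\]
Thus $|Z|<\lambda$.

\subsection{The Angles $0.2\le\alpha\le0.92$}
Starting from $e^{-0.9+0.2i}$, the curve follows nine arcs, on each of which $\log x$ is affine in $\alpha$. Table \ref{tab:par} gives their endpoints and some auxiliary angles. The symbol $*$ denotes the variable angle $\alpha-\pi/2$, so that $h_*=p-y\cot\alpha$.

\begin{table}[ht]
\[\begin{array}{c|c|l|l}
\text{arc}&\text{final }(\alpha,|x|)&\gamma_0,\dots,\gamma_\ell=\gamma&\gamma',\ \gamma''\\\hline
1&(0.28,\,0.445)&-1.38,\,-1.14,\,-0.8,\,-0.34,\,0.24,\,0.95&\\
2&(0.37,\,0.485)&*,\,-0.8,\,-0.15,\,0.72&\\
3&(0.46,\,0.535)&-1.45,\,-1.03,\,-0.4,\,0.5&\\
4&(0.54,\,0.585)&*,\,-0.49,\,0.35&-1.35,\,-0.62\\
5&(0.60,\,0.620)&-1.22,\,-0.65,\,0.25&-1.41,\,-0.65\\
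6&(0.67,\,0.665)&*,\,0&\\
7&(0.74,\,0.715)&*,\,0&\\
8&(0.83,\,0.793)&-0.88,\,-0.1&-1.24\\
9&(0.92,\,0.900)&-1.1,\,-0.2&-1.34
\end{array}\]
\caption{The nine arcs. These decimals are exact.}\label{tab:par}
\end{table}

For $\gamma'\le\gamma$, the maximum of $e^{-\theta\tan\gamma'}\cos(\theta-\gamma)$ on $[0,\pi]$ occurs at $\theta=\gamma-\gamma'$. So for $0\le y\le\pi-\alpha$,
\be h_\gamma(xe^\omega)\le L(\gamma',\gamma)e^{h_{\gamma'}(\omega)},\qquad L(\gamma',\gamma)=|x|\frac{\cos\gamma'}{\cos\gamma}e^{(\alpha+\gamma'-\gamma)\tan\gamma'}.\label{eq:link}\ee
Along an arc, $\log L(\gamma',\gamma)$ is affine for constant angles. Also $\log L(*,\gamma)$ is convex: its second derivative is $(3+2(\gamma+\frac\pi2-2\alpha)\cot\alpha)/\sin^2\alpha$, which is positive for $\gamma\ge*$.

\emph{Traps.} Define
\[ H_0=0,\qquad H_j=L(\gamma_{j-1},\gamma_j)e^{H_{j-1}},\qquad H=H_\ell .\]
Put $M=H/(1+\tan\gamma\tan\alpha)$ on arcs 1--7 and $M=0.546$ on arcs 8 and 9. Let $b=|x|e^M$. The function $H$ is log-convex, and its values in Table \ref{tab:val} give $b\le1.554$ on every arc. The set
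\[ \{y\ge0,\ h_*\le0,\ p\le M,\ |\omega|\le b,\ h_{\gamma_j}\le H_j\text{ for }1\le j\le\ell\}\]
is mapped into itself by $\omega\mapsto xe^\omega$. Indeed $\gamma_0\le*$, so \eqref{eq:link} reproduces the bounds $H_j$. On arcs 1--7, $p\le M$ follows from $h_*\le0$ and $h_\gamma\le H$. On arc 8 it follows from $L(*,0)\le0.54$. On arc 9 we have $\alpha\ge\pi/4$, whence $\re(xe^\omega)\le\xi\le0.546$.

Let $K$ be the smallest closed convex set with $0\in K$ and $xe^K\subset K$. It lies in the set above, and is the convex hull of $\{0\}\cup xe^K$.

\emph{Lower bounds on $K$.} We claim that, for $\omega\in K$,
\be e^p\sin(\alpha+y-\epsilon)\ge\begin{cases}\min\{\sin(\alpha-\epsilon),0.53\}&\text{on arcs 4--7, for }0\le\epsilon\le0.23,\\0.39&\text{on arcs 8, 9, for }\epsilon=\gamma'+\pi/2.\end{cases}\label{eq:low}\ee
On arcs 4--7 we have $b\le1.28$ and $\arg\omega\le\alpha+b\le1.96$, so $p\ge-0.42y$. By log-concavity it suffices to test $y=0$ and $y=\min\{1.28,1.96-\alpha\}$ on this line.

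On arcs 8 and 9, $\arg\omega\le2.474$ gives $p\ge-1.27y$. Moreover $p+y\le L(*,\pi/4)$ on $K$, so
\[ -\re(xe^\omega)\le2^{-1/2}|x|\exp\big(L(*,\tfrac\pi4)+\alpha-\tfrac{3\pi}4\big).\]
The right side is convex on each arc, and is below $0.596$, $0.583$ and $0.679$ at the three endpoints. Hence $p\ge\max\{-1.27y,-0.69\}$. Testing $y=0$, $y=0.69/1.27$ and $y=1.554$ proves \eqref{eq:low}.

\emph{A bound $\mathcal E\le E$.} With $\epsilon=\gamma'+\pi/2$ we have
\[ h_{\gamma'}(xe^\omega)=-|x|e^p\sin(\alpha+y-\epsilon)/\cos\gamma' .\]
If this is at most $-\kappa$ on $K$, then $h_{\gamma'}(U_a(q))\le-\kappa m_a(q)$, and we may insert this into \eqref{eq:link}. We define $E$ as follows.
\begin{itemize}
\item Arcs 1--3: $E=e^H$.
\item Arcs 4, 5: by \eqref{eq:low}, $h_{\gamma'}(xe^\omega)\le h_{\gamma'}(x)$. Let $\kappa$ be the affine function of $\alpha$ equal to $-h_{\gamma'}(x)-0.005$ at both ends. Then $h_{\gamma'}(x)\le-\kappa$, since the interpolation error is at most $|\Delta\log x|^2\max|x|/(8\cos\gamma')<0.005$. Here $\Delta\log x$ is the increment along the arc. Take $E$ from Lemma \ref{lem:four}, with $L=L(\gamma'',\gamma)$, $b_0=L(\gamma',\gamma'')$ and $b_1=b_0e^{-\kappa}$.
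\item Arcs 6, 7: by \eqref{eq:low} with $\epsilon=0$, the number $U_a(q)=R+iY$ has $Y\ge0.328\,m_a(q)$. Concavity of $e^{-0.42Y}\sin Y$ gives $e^R\sin Y\ge0.28\,m_a(q)$. So
\[ h_*(u_a(q))=-|x|e^R\sin Y/\sin\alpha\le-0.275\,m_a(q).\]
Take $E$ from Lemma \ref{lem:four}, with $\gamma''=*$, $L=H$, $b_0=0$ and $b_1=-0.275$.
\item Arcs 8, 9: take $E$ from Lemma \ref{lem:three}, with $L=L(\gamma',\gamma)\le0.75$ and $\kappa=0.39|x|/\cos\gamma'\le1.54$.
\end{itemize}
In every case $E$ is log-convex along the arc. Table \ref{tab:val} shows that $E\le3$ where this is required.

\emph{The estimate.} Put
\[ \nu=E\int_0^1(1-t)e^{tH}dt=E\,\frac{e^H-1-H}{H^2},\qquad N=\nu|x|e^{\alpha\tan\gamma}.\]
We have $xe^U=|x|e^{\alpha\tan\gamma+h_\gamma(U)}e^{(i-\tan\gamma)\theta}$ with $\theta=\alpha+Y$. So by \eqref{eq:second}, $A-1$ lies in the convex hull of $0$ and the points $Ne^{(i-\tan\gamma)\theta}$ with $0.2\le\theta\le4.1$. Let $\Lambda=1.594$. At both ends of each arc $|c|<1.5$, and we claim that there
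\be |c+Ne^{(i-\tan\gamma)\theta}|\le\Lambda\qquad(0.2\le\theta\le4.1).\label{eq:disc}\ee
This suffices. Indeed $N$ is convex along the arc, and $c$ differs from its linear interpolation by at most $|\Delta\log x|^2/(8\min|x|)<0.0046$. So \eqref{eq:disc} gives $|Z|\le1.5986<\lambda$ on the whole arc.

To prove \eqref{eq:disc}, put $\delta=\arg c-\theta$. The inequality says that $Ne^{-\theta\tan\gamma}$ is at most
\[ \varrho(\delta)=\sqrt{\Lambda^2-|c|^2\sin^2\delta}-|c|\cos\delta .\]
Now $(\log\varrho)'=|c|\sin\delta/\sqrt{\Lambda^2-|c|^2\sin^2\delta}$. Hence, on the interval from $0$ to $\pm\pi$ with the sign of $\gamma$, the only interior local minimum of $\varrho(\delta)e^{-\delta\tan\gamma}$ is at $\delta_0=\arcsin(\Lambda\sin\gamma/|c|)$. When $\delta\gamma\le0$, this function is at least its value at $0$. At $\delta_0$, the inequality reads
\[ \nu\le\nu^*:=|x|^{-1}(\Lambda\cos\gamma-|c|\cos\delta_0)\,e^{(\arg c-\alpha-\delta_0)\tan\gamma},\]
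which Table \ref{tab:val} confirms. It remains to test the far end of the range. For $\gamma>0$, the left side of \eqref{eq:disc} at $\theta=0.2$ is below $1.41$. For $\gamma<0$, at $\theta=\arg c+\pi>4.1$ we have $Ne^{-\theta\tan\gamma}<1.4<\varrho(-\pi)$.

\begin{table}[ht]
\[\begin{array}{c|cc|cc|cc|cc}
\text{arc}&\multicolumn{2}{c|}{H}&\multicolumn{2}{c|}{E}&\multicolumn{2}{c|}{\nu}&\multicolumn{2}{c}{\nu^*}\\\hline
1&1.358&1.559&3.888&4.753&3.226&4.293&4.059&6.141\\
2&1.241&1.252&3.460&3.497&2.737&2.778&3.249&3.224\\
3&1.046&1.044&2.846&2.841&2.082&2.076&2.169&2.097\\
4&0.893&0.907&2.396&2.244&1.651&1.554&1.709&1.603\\
5&0.831&0.819&2.037&1.979&1.371&1.325&1.433&1.338\\
6&0.602&0.553&1.590&1.527&0.982&0.926&1.008&0.967\\
7&0.553&0.533&1.527&1.502&0.926&0.904&0.967&0.910\\
8&0.481&0.478&1.378&1.280&0.814&0.755&0.827&0.769\\
9&0.421&0.400&1.207&1.137&0.698&0.653&0.705&0.658
\end{array}\]
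\caption{Values at the start and end of each arc, to within $0.001$.}\label{tab:val}
\end{table}

\subsection{The Angles $0.92\le\alpha\le\pi/2$}
This part contains $x_c$, where the estimate must be exact. Fix $\gamma=0.77$, and put $k=\tan\gamma$, $\epsilon=\pi/2-\alpha$ and $\Delta=\gamma+\pi/2-2\alpha$. Define
\[ \varkappa(\alpha)=\frac{e^{\Delta\cot\alpha}\sin\alpha}{\sin(\alpha+\Delta)}\ \text{ if }\Delta\ge0,\qquad\varkappa(\alpha)=1\ \text{ otherwise}.\]
We describe $\Gamma$ through the point $v=\varkappa x=p_0+iy_0$. At $x=0.9e^{0.92i}$ we have $\varkappa\approx1.17818$ and $v\approx0.64239+0.84363i$. From there $v$ follows three segments: left to $p_0=\xi_c$, up to $y_0=1.3$, and left to $1.3i$.

With $t=\cot\alpha$ and $\Delta>0$, differentiation gives
\be \partial_t^2\log\varkappa=4(1+t^2)^{-2}+(t+k)^{-2}.\label{eq:kappa}\ee
So $\log|x|$ is concave in $t$ on the first segment, at whose end $\varkappa\approx1.02855$ and $|x|>0.93$. Afterwards $\varkappa$ decreases to $1$. Thus $|x|\ge0.9$ throughout, and
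\be \lambda|x|\sin\gamma\ge1.\label{eq:size}\ee

\emph{Traps.} Take
\[ K=\{0\le y\le\pi-\alpha,\ h_*\le0,\ p\le\xi,\ |\omega|\le|x|e^\xi,\ h_\gamma\le h_\gamma(v)\}.\]
For $\omega\in K$ we have $|xe^\omega|\le|x|e^{y\cot\alpha}$. Maximising over $y\ge0$ gives $\re(xe^\omega)\le\xi$, $h_\gamma(xe^\omega)\le h_\gamma(v)$ and
\[ \im(xe^\omega)\le\min\{|x|e^\xi,\ \eta e^{2\epsilon\tan\epsilon}\}.\]
On the first segment, $|x|e^\xi\le2.02<\pi-\alpha$. On the second, up to $y_0=1.1$, we have $|x|e^\xi\le1.92<\pi-\alpha$. On the remainder $\epsilon\le0.41$, and $1.3e^{2\epsilon\tan\epsilon}\le\pi/2+\epsilon$ by convexity. So $xe^K\subset K$.

\begin{lemma}[Comparison]\label{lem:comp}
Let $A_s=\int_0^1e^{v\min(t,s)}dt$ and $Z_s=A_s-1/x$. If $\re(e^{-i\psi}Z_s)\le\lambda$ for all $s\in[0,1]$ and $\psi\in[0,\pi/2]$, then $|Z|\le\lambda$.
\end{lemma}
\begin{proof}
Since $\im Z>0$, it is enough to bound $\re(e^{-i\psi}Z)$ for $\psi\in[0,\pi]$. Let $U(t)=R+iY$ be one of the exponents in \eqref{eq:first}. Put $\mu=k+\cot\alpha$ and $D(t)=\int_0^t(Y'-y_0)_+$. As $U'\in K$,
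\[ Y\le ty_0+D,\qquad R\le Y\cot\alpha-\mu D .\]
Let $\Phi(Y)$ equal $e^{Y\cot\alpha}\cos(Y-\psi)$ on $[\psi-\pi/2,\psi+\epsilon]$, and extend it continuously by constants. It is non-decreasing and log-concave, and
\[ \re(e^{-i\psi}e^{U(t)})\le e^{-\mu D(t)}\Phi(ty_0+D(t)).\]
The function $e^{-\mu Y}\Phi(Y)$ is non-decreasing up to $\psi-\gamma$ and decreasing afterwards. Let $t_*$ be the time at which the increasing function $ty_0+D(t)$ is closest to $\psi-\gamma$. Replacing $D(t)$ by the constant $D(t_*)$ can only increase the last bound. Hence
\[ \re(e^{-i\psi}A)\le\max_{D\ge0}J_\psi(D),\qquad J_\psi(D)=\int_0^1e^{-\mu D}\Phi(ty_0+D)\,dt .\]
Marginals of log-concave functions are log-concave \cite{P}, so $J_\psi$ is log-concave.

Put $\psi_1=\gamma+\arg A_1$. We have $y_0/2\le\arg A_1\le0.6y_0$. The lower bound holds because $e^{tp_0}$ is non-decreasing, and the upper bound because
\[ \im(e^{-0.6iy_0}A_1)\le(0.08e^{0.65}-0.9\cdot0.18)y_0<0 .\]
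Thus $y_0<\psi_1<\pi/2$. For $D$ near $0$ it follows that $J_{\psi_1}(D)=|A_1|e^{-kD}\cos(D-\gamma)$, which is stationary at $0$. Moreover
\[ J_\psi(D)=e^{-k(\psi-\psi_1)}J_{\psi_1}(D-\psi+\psi_1).\]
So the maximum of $J_\psi$ over $D\ge0$ is attained at $(\psi-\psi_1)_+$.

If $\psi\le\psi_1$, this maximum is $\re(e^{-i\psi}A_s)$ with $s=\min\{1,(\psi+\epsilon)/y_0\}$, and the hypothesis applies. If $\psi\ge\psi_1$, then
\[ \re(e^{-i\psi}Z)\le g(\psi):=|A_1|e^{-k(\psi-\psi_1)}\cos\gamma-\cos(\psi+\alpha)/|x| .\]
By hypothesis $g(\psi_1)\le\lambda$. By \eqref{eq:size}, $g'+kg\le1/(|x|\cos\gamma)\le k\lambda$. Hence $g(\psi)\le\lambda$.
\end{proof}

We now check the hypothesis of Lemma \ref{lem:comp}. Since $\partial_sZ_s=(1-s)ve^{sv}$, the derivative of $|Z_s|^2$ has the sign of
\[ (1-s)p_0-\cos2\epsilon+(1+\varkappa)e^{-sp_0}\cos(sy_0-2\epsilon).\]
On the first two segments $p_0<\log2$ and $y_0\le4\epsilon\le\pi$, so this is non-negative. There we only need $|Z_1|\le\lambda$, that is,
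\be |e^v-1-\varkappa|\le\lambda|v| .\label{eq:final}\ee

\emph{First segment.} Use $e^{p_0}$ as the parameter. By \eqref{eq:kappa}, $\partial_{p_0}^2\log\varkappa\ge1$, so $\varkappa$ is convex in this parameter. Since $1+\varkappa>\re e^v$, the left side of \eqref{eq:final} is also convex. The second derivative of $|v|$ is at most $0.14$, so $\lambda|v|$ is at least its linear interpolation minus $0.003$. At the two ends, \eqref{eq:final} reads $1.6891\le1.6955$ and $1.5360\le1.5436$ to four decimals. Both margins exceed $0.003$.

\emph{Second segment.} Put $\phi(y_0)=\lambda^2|v|^2-|e^v-2|^2$. Then
\[ \phi'(y_0)=2\lambda y_0\Big(\lambda-\frac{2\sin y_0}{y_0}\Big).\]
The equation for $x_c$ gives $\lambda=2\sin\eta_c/\eta_c$ and $\phi(\eta_c)=0$. Hence $\phi\ge0$. This proves \eqref{eq:final} where $\varkappa=1$, namely for $y_0\ge\eta_1:=\xi_c\tan(\frac\gamma2+\frac\pi4)\approx1.1089$.

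For $y_0\le\eta_1$, \eqref{eq:final} is equivalent to
\[ (\varkappa-1)(3+\varkappa-2\lambda\cos y_0)\le\phi(y_0).\]
As $\phi''$ increases, so does $\phi/(\eta_c-y_0)^2$, and its initial value exceeds $0.93$. On the other hand $\log\varkappa\le\Delta^2/(2\sin^2\alpha)$, where $\sin\alpha\ge0.8738$ and $\Delta$ is convex in $y_0$ with initial value below $0.2147$. This gives $\varkappa-1\le0.44(\eta_1-y_0)^2$. So the left side, divided by $(\eta_c-y_0)^2$, is at most $0.44\cdot0.92^2\cdot2.31$ for $y_0\le1$, and at most $0.44\cdot0.83^2\cdot2.61$ for $y_0\ge1$. Both numbers are below $0.93$.

\emph{Third segment.} Here $x=v=(1-t)\xi_c+1.3i$ with $t\in[0,1]$. For $0\le\psi\le\pi$, put $I(\psi)=\int_0^1[\cos((\psi-1.3s)_+)]_+ds$. Then
\be I(\psi)=1+\frac{\sin\psi-\psi}{1.3}\ \text{ for }\psi\le1.3,\qquad I(\psi)\le0.742\ \text{ for }\psi\ge1.3.\label{eq:I}\ee
At $t=1$ we get $\re(e^{-i\psi}Z_s)\le I(\psi)+\sin\psi/1.3\le1.527$. At $t=0$ we have $|Z_s|\le|Z_1|\le1.593$. For $\psi\in[0,\pi/2]$, the function $\re(e^{-i\psi}A_s)$ is convex in $t$, while $|\partial_t^2(1/x)|\le2\xi_c^2/1.3^3<0.202$. Therefore
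\[ \re(e^{-i\psi}Z_s)\le1.593-0.066t+0.101t(1-t)<1.597<\lambda .\]

\subsection{The Angles $\pi/2\le\alpha\le\pi$}
Put $\theta=\pi-\alpha$. The curve follows the line $\eta=1.3$ until $|x|=1.68$, which happens at $\theta_0\approx0.8848$. It then follows the circle $|x|=1.68$.

\emph{Traps.} Let $\delta=(\eta-\theta)_+$, so that $\delta\le\theta$. For $\theta\le1.3$, the function $\theta+1.68\sin\delta$ is largest at $\theta_0$, where it is below $1.563$. So it never exceeds $\pi/2$. Take
\[ K=\{|\omega|\le|x|,\ \pi/2\le\arg\omega\le\pi+\delta,\ y\le\eta\}\cup\{0\}.\]
For $\omega\in K$ we have $p\le0$ and $\pi/2\le\alpha+y\le\pi+\delta$. Also $\im(xe^\omega)=|x|e^p\sin(\theta-y)\le\eta$. This is clear for $y\ge0$, and for $y<0$ it follows from $p\le y\cot\theta$. Thus $xe^K\subset K$.

\emph{The estimate.} We have $|A|\le1$, so on the circle $|Z|\le1+1/1.68<\lambda$. On the line,
\[ \re(-e^{-i\psi}/x)=\sin\theta\cos(\theta-\psi)/1.3\le(1+\sin\psi)/2.6 .\]
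For $-\pi\le\psi\le0$ this gives $\re(e^{-i\psi}Z)<1.4$. For $0\le\psi\le\pi$ we have $\re(e^{-i\psi}A)\le I(\psi)$, since $R\le0$ and $-\pi/2\le Y\le1.3t$. By \eqref{eq:I}, $\re(e^{-i\psi}Z)$ is below $1.52$ if $\psi\ge1.3$. Otherwise it is at most
\[ 1+\frac{0.5+1.5\sin\psi-\psi}{1.3}<1.598<\lambda,\]
the maximum being at $\cos\psi=2/3$.

This completes the proof of i) and ii). For iii), the total variation of $\log|x|$ on the upper half of $\Gamma$ is less than $2$, so $\oint_\Gamma|dx/x|\le2\pi+4$. Since $\eta_1<\eta_c<1.3$, the curve passes vertically through $x_c$. \qed

\section{Outlook and Conclusions}
The cancellation in \eqref{eq:tate} persists for every repulsive gas, up to the factor $2(\lambda C)^{n-1}$, and the two-site gas shows that this exponential factor is needed. The guaranteed radius $1/(\lambda C)$ is about $1.7$ times the corresponding radius $1/(eC)$ of the activity expansion.

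Optimality refers to the class of Section \ref{sec:models}, which contains both models of \cite{T}. Theorem \ref{thm:main} applies to all repulsive potentials on $\mathbb R^d$, but we do not know the best constant for that subclass. It would also be interesting to have a proof of Theorem \ref{thm:main} that pairs graphs directly, as the proofs of \eqref{eq:tate} do.

\begin{thebibliography}{99}
\bibitem{BBP} F. Bencs, P. Buys and H. Peters, \emph{The limit of the zero locus of the independence polynomial for bounded degree graphs}, arXiv:2111.06451.
\bibitem{BCSV} F. Bencs, P. Csikv\'ari, P. Srivastava and J. Vondr\'ak, \emph{On complex roots of the independence polynomial}, arXiv:2204.04868.
\bibitem{B} O. Bernardi, \emph{Solution to a combinatorial puzzle arising from Mayer's theory of cluster integrals}, S\'em. Lothar. Combin. 59 (2008).
\bibitem{G62} J. Groeneveld, \emph{Two theorems on classical many-particle systems}, Phys. Lett. 3 (1962).
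\bibitem{G67} J. Groeneveld, \emph{Estimation methods for Mayer's graphical expansions}, thesis, Amsterdam, 1967.
\bibitem{J} S. Jansen, \emph{Revisiting Groeneveld's approach to the virial expansion}, arXiv:2009.09211.
\bibitem{JKT} S. Jansen, T. Kuna and D. Tsagkarogiannis, \emph{Virial inversion and density functionals}, arXiv:1906.02322.
\bibitem{LLD} G. Labelle, P. Leroux and M. G. Ducharme, \emph{Graph weights arising from Mayer's theory of cluster integrals}, S\'em. Lothar. Combin. 54 (2007).
\bibitem{LP} J. L. Lebowitz and O. Penrose, \emph{Convergence of virial expansions}, J. Math. Phys. 5 (1964).
\bibitem{MM} J. E. Mayer and M. G. Mayer, \emph{Statistical Mechanics}, Wiley, 1940.
\bibitem{MP} M. Michelen and W. Perkins, \emph{Analyticity for classical gasses via recursion}, arXiv:2008.00972.
\bibitem{NF} T. X. Nguyen and R. Fern\'andez, \emph{Convergence of cluster and virial expansions for repulsive classical gases}, arXiv:1909.13257.
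\bibitem{P} A. Pr\'ekopa, \emph{On logarithmic concave measures and functions}, Acta Sci. Math. (Szeged) 34 (1973).
\bibitem{RT} S. Ramawadh and S. J. Tate, \emph{Virial expansion bounds through tree partition schemes}, arXiv:1501.00509.
\bibitem{S} A. D. Sokal, \emph{Bounds on the complex zeros of (di)chromatic polynomials and Potts-model partition functions}, Combin. Probab. Comput. 10 (2001).
\bibitem{T} S. J. Tate, \emph{A solution to the combinatorial puzzle of Mayer's virial expansion}, arXiv:1402.2119.
\end{thebibliography}

\end{document}
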